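\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Finite Morse index solutions of $k$-Hessian equations]
{Stable and finite Morse index solutions of supercritical $k$-Hessian equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 35J60; Secondary 35B35, 35B53}
\keywords{Hessian equations, Joseph--Lundgren exponent, stability,
finite Morse index, Wolff potential, asymptotics}

\begin{abstract}
We determine the exponents $p>k$ for which the $k$-Hessian equation
\[
\sigma_k(-D^2v)=|x|^\tau v^p,\quad v>0\quad\mbox{in }\R^N
\qquad (N>2k,\ \tau>-2k)
\]
has a stable solution: there is one if and only if $p\ge p_c$, the
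Joseph--Lundgren exponent of the radial theory. No symmetry or growth
condition is imposed. Below $p_c$, solutions that are stable outside a
compact set exist only at the Sobolev exponent. For $p$ between a second
critical power $\tilde p_c$ and $p_c$, finite Morse index solutions have no
isolated singularity at the origin and decay fast at infinity. For
$p\ge p_c$ and $\tau=0$ we bound the dimension of the blow-up set of a
sequence of stable solutions.

We treat the equation as a weighted semilinear equation whose weight
depends on the solution. The main new tool is a local inequality between
consecutive Hessian integrals, which controls this weight.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with stable and finite Morse index solutions of the
fully nonlinear equation
\begin{equation}\label{eq}
S_k[v]=|x|^\tau v^p,\quad v>0\quad\mbox{in }\Omega\subset\R^N .
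\end{equation}
Here $S_j[v]=\sigma_j(-D^2v)$ is the $j$-th elementary symmetric function
of the eigenvalues of $-D^2v$, and $S_0=1$. We always assume that
\[
1\le k<N/2,\qquad \tau>-2k,\qquad p>k,
\]
and we put $a=N-2k$. The domains of main interest are $\R^N$, punctured
balls and exterior domains. We write $B_r(x)$ for an open ball,
$B_r=B_r(0)$, and $\bar v(x,r)$ for the mean value of $v$ over $B_r(x)$.

For $k=1$ and $\tau=0$, Farina \cite{Fa} proved that nontrivial stable
entire solutions exist exactly when $p$ is at least the Joseph--Lundgren
exponent, and he classified the exponents that admit solutions of finite
Morse index. The weight $|x|^\tau$ was treated in \cite{DDG,WY}. Du and Guo
\cite{DG} put a weight in the operator as well. They studied
\begin{equation}\label{DGeq}
-\mbox{div}(|x|^\theta\nabla v)=|x|^l|v|^{p-1}v
\end{equation}
and found two critical powers, determined by the effective dimension
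$N'=N+\theta$, which govern isolated singularities and decay at infinity;
see also \cite{DGW}. Quasilinear analogues of Farina's theorem are given in
\cite{DFSV,Le}.

For $k\ge2$ and $\tau=0$, equation \eqref{eq} has no entire solution when
$p\le kN/(N-2k)$, by Phuc and Verbitsky \cite{PV}. Dai, Fu, Gui and Qin
\cite{DFGQ} recently extended this to all $p$ below Tso's exponent
$k(N+2)/(N-2k)$ \cite{Ts}, and they also studied the critical case. Above
Tso's exponent entire solutions exist, and the question is whether any of
them is stable or has finite Morse index. A Joseph--Lundgren exponent was
identified by ODE methods in \cite{Mi,SV1,SV2,WL}, and semistable radial
solutions were studied in \cite{NS}. As far as we know, the counterpart of
Farina's theorem, for solutions without symmetry, has remained open for
every $k\ge 2$. We prove it here.

Our starting point is the approach of \cite{DG}. A $C^2$ function $v$ is
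called {\it admissible} if $S_j[v]\ge0$ for $1\le j\le k$; in particular
it is superharmonic. Let $T=T[v]$ be the matrix
$(\partial\sigma_k/\partial M_{ij})$ evaluated at $M=-D^2v$. For smooth
admissible $v$ this matrix is symmetric, nonnegative and divergence free,
and
\begin{equation}\label{T}
\mbox{tr}\,T=(N-k+1)S_{k-1}[v],\qquad -\mbox{div}(T\nabla v)=kS_k[v];
\end{equation}
see \cite{Wx}. Thus \eqref{eq} has the form \eqref{DGeq}, with $T$ in place
of $|x|^\theta$, and the test functions of \cite{Fa,DG} can still be used.
The difficulty is that the weight now depends on $D^2v$ and is not
uniformly elliptic. A cut-off function produces the error term
$\int v^{\gamma+1}S_{k-1}[v]$, while the equation gives no pointwise upper
bound for $S_{k-1}[v]$.

To estimate this term we use two known results. The first is due to
Trudinger and Wang \cite[Theorem 3.1]{TW} and the second to Labutin
\cite{La} (see also \cite{PV,Wx}). Write $\mu(E)=\int_ES_k[v]$ and
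\[
W(x,r)=\int_0^r\Big(\frac{\mu(B_t(x))}{t^a}\Big)^{1/k}\frac{dt}{t}.
\]

\smallskip\noindent{\bf Theorem A.}
{\it If $v\ge0$ is admissible in $B_{2r}(x)$ and $0\le j\le k$, then
\[
\int_{B_r(x)}S_j[v]\le C(N,k)\,r^{N-2j}\,\bar v(x,2r)^j .
\]}

\noindent{\bf Theorem B.}
{\it There is $C_*=C_*(N,k)\ge1$ such that, if $v\ge0$ is admissible in
$B_{4r}(x)$, then
\[
v(x)\le C_*\,\bar v(x,r)+C_*W(x,2r).
\]}

Labutin's estimate has $\inf_{B_r(x)}v$ in place of $\bar v(x,r)$, but the
weaker form is enough for us. We shall also need the following special
case of the interior gradient estimate of Chou and Wang
\cite[Section 3]{CW}.

\smallskip\noindent{\bf Theorem C.}
{\it Let $v\in C^3(B_1)$ be admissible, with $0<v\le L$ and
$S_k[v]=K(x)v^p$, where $K>0$ and $\|K^{1/k}\|_{C^1(B_1)}\le L$. Then
$|\nabla v|\le C(N,k,p,L)$ in $B_{1/2}$.}

\smallskip

We now fix the setting. A {\it solution} of \eqref{eq} is a positive
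admissible function $v\in C^2(\Omega\setminus\{0\})$ which satisfies the
equation in $\Omega\setminus\{0\}$ and which, if $0\in\Omega$, is bounded
near $0$. Since $S_k[v]>0$, the equation is elliptic and $v$ is smooth in
$\Omega\setminus\{0\}$. A solution is {\it stable} if
\[
Q_v(\psi):=\int_\Omega\Big(T(\nabla\psi,\nabla\psi)
-p|x|^\tau v^{p-1}\psi^2\Big)\ge0
\qquad\forall\psi\in C^1_c(\Omega\setminus\{0\}).
\]
If $v\in C^2(\Omega)$, this inequality extends to all
$\psi\in C_c^1(\Omega)$, because a point has zero capacity. The {\it Morse
index} of $v$ is the supremum of the dimensions of the subspaces of
$C^1_c(\Omega\setminus\{0\})$ on which $Q_v$ is negative definite. A
solution of finite Morse index is stable outside a compact subset of
$\Omega\setminus\{0\}$.

The local estimates will be stated for positive admissible $C^2$ solutions
of
\begin{equation}\label{K}
S_k[v]=K(x)v^p,\qquad K\mbox{ smooth and positive}.
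\end{equation}
Stability is then defined with $K$ in place of $|x|^\tau$ and with all
test functions in $C_c^1$.

The key step is the next inequality, which involves no equation.

\begin{prop}\label{P1}
Let $\gamma>0$ and let $v>0$ be admissible in $B_{25r}(x)$. Then
\[
\int_{B_r(x)}v^{\gamma+1}S_{k-1}[v]\le Cr^2\int_{B_{3r}(x)}v^\gamma S_k[v]
+Cr^{a+2}\,\bar v(x,2r)^{\gamma+k},
\]
where $C=C(N,k,\gamma)$.
\end{prop}

On small balls the factor $r^2$ allows us to absorb the error term. Put
\[
\gamma_\pm=\frac{2p\pm2\sqrt{p(p-k)}}{k}-1 .
\]
These are the roots of $k(\gamma+1)^2=4p\gamma$, and
$0<\gamma_-<1<\gamma_+$.

\begin{prop}\label{P2}
Let $v$ be a stable solution of \eqref{K} in $B_{2r}(x)$, and let
$\gamma\in(\gamma_-,\gamma_+)$. Then, with $C=C(N,k,p,\gamma)$,
\[
\int_{B_r(x)}\Big(v^\gamma S_k[v]+r^{-2}v^{\gamma+1}S_{k-1}[v]\Big)
\le Cr^a\,\bar v(x,2r)^{\gamma+k}.
\]
\end{prop}

This estimate yields an $\varepsilon$-regularity result for every $p>k$,
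without a monotonicity formula. Let $\beta_0=2k/(p-k)$.

\begin{prop}\label{P3}
There are $\varepsilon_0,C>0$, depending only on $N,k,p$, with the
following property. If $v$ is a stable solution of \eqref{K} in $B_r(x)$,
$K\le1$ and $r^{\beta_0}\bar v(x,r)\le\varepsilon_0$, then
$v(x)\le C\bar v(x,r)$.
\end{prop}

Next we define the critical powers. Set
\[
\beta=\frac{2k+\tau}{p-k},\qquad
\gamma_0=\frac{ap-k(N+\tau)}{2k+\tau},
\]
so that
\begin{equation}\label{g0}
a=\beta(\gamma_0+k),\qquad N+\tau=\beta(\gamma_0+p).
\end{equation}
Equation \eqref{eq} is invariant under
$v\mapsto\lambda^\beta v(\lambda\,\cdot)$. The values $\gamma_0=0$ and
$\gamma_0=1$ correspond to the Serrin and Sobolev exponents
\[
p_{se}=\frac{k(N+\tau)}{N-2k},\qquad
p_S=\frac{k(N+2)+(k+1)\tau}{N-2k}.
\]
With $D=\big(k^2+\frac{k(k+1)a}{2k+\tau}\big)^{1/2}$, let
\[
\tilde p_c=\frac{k(D+1)^2}{(D+1)^2-(k+1)^2},
\]
\[
p_c=p_c(N,k,\tau)=\begin{cases}
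\infty&\mbox{if }N\le2k+8+4\tau/k,\\[1mm]
\dfrac{k(D-1)^2}{(D-1)^2-(k+1)^2}&\mbox{if }N>2k+8+4\tau/k.
\end{cases}
\]
The number $p_c$ is the exponent of \cite{SV1,SV2}. If
$y=\sqrt{p/(p-k)}$, then
\[
\frac{k(k+1)}{p-k}(\gamma_\pm-\gamma_0)=\big((k+1)y\pm1\big)^2-D^2 .
\]
Since $y$ decreases from $\infty$ to $1$ as $p$ increases, it follows that
\begin{equation}\label{crit}
p<p_c\iff\gamma_0<\gamma_+,\qquad p>\tilde p_c\iff\gamma_0>\gamma_- .
\end{equation}
In particular $p_{se}<\tilde p_c<p_S<p_c$.

These powers arise in the same way as those of \cite{DG}. For $p>p_{se}$,
\eqref{eq} has the singular solution
\[
V_\infty(x)=C_0|x|^{-\beta},\qquad
C_0^{p-k}=c_k\beta^{k+1}\gamma_0,\quad c_k=\frac1k\binom{N-1}{k-1}.
\]
The matrix $T[V_\infty]$ is homogeneous of degree
$\theta=-(k-1)(\beta+2)$. We shall see that $\tilde p_c$ and $p_c$ are the
values of $p$ at which the potential in $Q_{V_\infty}$ reaches the Hardy
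constant of dimension $N'=N+\theta$.

Our main results are the following two theorems.

\begin{thm}\label{T1}
If $k<p<p_c$, then \eqref{eq} has no stable solution in $\R^N$. If
$p\ge p_c$, it has a family of stable radial solutions in $\R^N$.
\end{thm}

\begin{thm}\label{T2}
Let $k<p<p_c$. Then \eqref{eq} has a solution in $\R^N$ which is stable
outside a compact set if and only if $p=p_S$. In particular, for
$p\ne p_S$ every entire solution has infinite Morse index.
\end{thm}

The second critical power appears for punctured balls and exterior
domains. The next two theorems apply in particular to solutions of finite
Morse index.

\begin{thm}\label{T3}
Let $\tilde p_c<p<p_c$, and let $v$ be a solution of \eqref{eq} in
$B_R\setminus\{0\}$ which is stable near $0$. Then the singularity is
removable, that is, $v(x)$ has a finite positive limit as $x\to0$.
\end{thm}

\begin{thm}\label{T4}
Let $\tilde p_c<p<p_c$, and let $v$ be a solution of \eqref{eq} in
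$\R^N\setminus\overline{B_R}$ which is stable near infinity. Then $v$ has
fast decay, that is, $|x|^{(N-2k)/k}v(x)$ has a finite positive limit as
$|x|\to\infty$.
\end{thm}

\begin{rem}
If $p_{se}<p\le\tilde p_c$ or $p\ge p_c$, then $V_\infty$ is stable in
$\R^N\setminus\{0\}$ (Lemma \ref{rad}). So neither end of the interval in
Theorems \ref{T3} and \ref{T4} can be improved.
\end{rem}

Our last theorem concerns arbitrary domains and includes the range
$p\ge p_c$.

\begin{thm}\label{T5}
Let $\tau=0$.

(i) If $p<p_c$, every stable solution $v\in C^2(\Omega)$ of \eqref{eq}
satisfies
\[
v(x)\le C(N,k,p)\,{\rm dist}(x,\partial\Omega)^{-\frac{2k}{p-k}} .
\]

(ii) If $p\ge p_c$, every sequence of stable solutions in $C^2(\Omega)$
has a subsequence which is locally uniformly bounded outside a relatively
closed set $\Sigma\subset\Omega$ of Hausdorff dimension at most
\[
N-\frac{2k(p+\gamma_+)}{p-k}.
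\]
This dimension is attained if $p=p_c(n,k,0)$ for an integer $n$ with
$2k+8<n\le N$.
\end{thm}

\begin{rem}
We claim novelty only for $k\ge2$. For $k=1$, see the papers quoted above
and, for results like Proposition \ref{P3} and Theorem \ref{T5}, see
\cite{DDF,Wk}. When $\tau=0$ and $p<p_S$, the nonexistence statements in
Theorems \ref{T1} and \ref{T2} are contained in \cite{PV,DFGQ}. Our proofs
use the positivity of $v$, and they do not cover entire solutions of
$S_k[v]=e^v$.
\end{rem}

Propositions \ref{P1}--\ref{P3} are proved in Section 2, and Theorem
\ref{T1} in Section 3. Section 4 contains pointwise and gradient bounds
and the proof of Theorem \ref{T5}. In Section 5 we prove Theorems \ref{T3}
and \ref{T4}, and then Theorem \ref{T2}.

\section{Proofs of the basic estimates}

We write $S_j$ for $S_j[v]$ when no confusion can arise. We shall often use
that, since $v$ is superharmonic, $\bar v(x,r)$ is nonincreasing in $r$ and
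$\bar v(x,r)\le v(x)$.

\subsection{Proof of Proposition \ref{P1}}
The proof is a covering argument on level sets, in the spirit of the
good-$\lambda$ inequality of Muckenhoupt and Wheeden \cite{MW}. By scaling
we may assume that $v$ is admissible in $B_{25}$ and $r=1$. Put
$s_0=2^{N+1}C_*\bar v(0,2)$ and
\[
E_s=\{x\in B_1:\ s<v(x)\le2s\},\qquad s\ge s_0 .
\]

{\it Step 1.} There is $c=c(N,k)>0$ such that every $x\in E_s$ is the
center of a ball $B_t(x)$, $0<t<2$, with
\begin{equation}\label{good}
\mu(B_t(x))\ge cs^kt^{a+2},\qquad v\ge cs\ \mbox{ in }B_t(x).
\end{equation}

We have $\bar v(x,1)\le2^N\bar v(0,2)\le s/(2C_*)$, while
$\bar v(x,\rho)\to v(x)>s$ as $\rho\to0$. Hence
$\bar v(x,\rho)=s/(2C_*)$ for some $\rho\in(0,1]$. Theorem B then gives
$W(x,2\rho)>s/(2C_*)$. If the first inequality in \eqref{good} failed for
all $t\in(0,2\rho)$, we would have
\[
W(x,2\rho)\le c^{1/k}s\int_0^2t^{\frac2k-1}dt,
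\]
which is impossible for small $c$. So that inequality holds for some
$t<2\rho$. For $y\in B_{2\rho}(x)$ we have
$B_\rho(x)\subset B_{3\rho}(y)\subset B_6$, and therefore
\[
v(y)\ge\bar v(y,3\rho)\ge3^{-N}\bar v(x,\rho)=\frac{3^{-N}s}{2C_*}.
\]
This proves the second inequality.

{\it Step 2.} For $s\ge s_0$,
\begin{equation}\label{level}
\int_{E_s}S_{k-1}\le\frac Cs\,\mu\big(B_3\cap\{v\ge cs\}\big).
\end{equation}

Let $B_t(x)$ be a ball from Step 1. Then $B_{10t}(x)\subset B_{21}$ and
$\bar v(x,10t)\le v(x)\le2s$. By Theorem A and \eqref{good},
\[
\int_{B_{5t}(x)}S_{k-1}\le Ct^{a+2}s^{k-1}\le\frac Cs\,\mu(B_t(x)).
\]
Vitali's lemma gives countably many disjoint balls of this kind whose
fivefold enlargements cover $E_s$. They all lie in $B_3\cap\{v\ge cs\}$,
and summation gives \eqref{level}.

{\it Step 3.} Summation over the levels.

Take $s=s_i=2^is_0$ in \eqref{level}, multiply by $(2s_i)^{\gamma+1}$ and
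sum over $i\ge0$. Since $\gamma>0$,
\[
\int_{B_1\cap\{v>s_0\}}v^{\gamma+1}S_{k-1}
\le C\int_{B_3}\Big(\sum_{i:\ cs_i\le v}s_i^\gamma\Big)S_k
\le C\int_{B_3}v^\gamma S_k .
\]
By Theorem A, the integral over $B_1\cap\{v\le s_0\}$ is at most
$Cs_0^{\gamma+1}\bar v(0,2)^{k-1}\le C\bar v(0,2)^{\gamma+k}$. \qed

\subsection{Proof of Proposition \ref{P2}}
The first step is the computation of \cite{Fa,DG} with the weight $T$. The
other two steps remove this weight from the right hand side.

{\it Step 1.} If $v$ is a stable solution of \eqref{K} in an open set $U$
and $\gamma\in(\gamma_-,\gamma_+)$, then
\begin{equation}\label{Far}
\int_Uv^\gamma S_k\,\eta^2\le C\int_Uv^{\gamma+1}S_{k-1}|\nabla\eta|^2
\qquad\forall\eta\in C^1_c(U).
\end{equation}

Let $w=v^{(\gamma+1)/2}$ and
\[
I=\int v^\gamma S_k\eta^2,\quad J=\int\eta^2T(\nabla w,\nabla w),\quad
E=\int w^2T(\nabla\eta,\nabla\eta).
\]
Multiply the second identity of \eqref{T} by $v^\gamma\eta^2$ and
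integrate. Since $T\ge0$,
\[
kI=\frac{4\gamma}{(\gamma+1)^2}J
+\frac4{\gamma+1}\int w\eta\,T(\nabla w,\nabla\eta)
\ge\frac{4\gamma}{(\gamma+1)^2}J-4\sqrt{JE}.
\]
The inequality $Q_v(w\eta)\ge0$ gives $pI\le J+2\sqrt{JE}+E$. Hence
\[
\Big(\frac{4p\gamma}{k(\gamma+1)^2}-1\Big)J\le C\sqrt{JE}+E .
\]
The coefficient on the left is positive, so $J\le CE$, and then $I\le CE$.
Now \eqref{Far} follows from the formula for $\mbox{tr}\,T$.

From here on we assume, after scaling, that $B_{2r}(x)=B_2$. We put
\[
I(\rho)=\int_{B_\rho}v^\gamma S_k,\qquad M=\bar v(0,2)^{\gamma+k},\qquad
m=N(\gamma+k+1).
\]

{\it Step 2.} If $1\le\rho<\rho'\le\frac32$ and
$0<\delta\le(\rho'-\rho)/25$, then
\begin{equation}\label{cover}
\int_{B_\rho}v^{\gamma+1}S_{k-1}\le C\delta^2I(\rho')+C\delta^{-m}M,
\end{equation}
with $C$ independent of $\rho,\rho',\delta$.

Let $\{x_i\}$ be a maximal $\delta$-separated subset of $B_\rho$. It has at
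most $C\delta^{-N}$ points. The balls $B_\delta(x_i)$ cover $B_\rho$, the
balls $B_{3\delta}(x_i)$ overlap at most $7^N$ times, and
$B_{25\delta}(x_i)\subset B_{\rho'}$. Moreover
$\bar v(x_i,2\delta)\le\delta^{-N}\bar v(0,2)$. We obtain \eqref{cover} by
applying Proposition \ref{P1} to each $B_\delta(x_i)$ and summing.

{\it Step 3.} Absorption.

Let $\frac54\le\rho<\rho'\le\frac32$ and $d=\rho'-\rho$. In \eqref{Far}
take $\eta\in C_c^1(B_{\rho+d/2})$ with $\eta=1$ on $B_\rho$ and
$|\nabla\eta|\le4/d$. Then apply \eqref{cover} to the radii $\rho+d/2$ and
$\rho'$, with $\delta=\epsilon d$ and $\epsilon\le1/50$. The result is
\[
I(\rho)\le C\epsilon^2I(\rho')+C\epsilon^{-m}(\rho'-\rho)^{-m-2}M .
\]
Fix $\epsilon$ so that $C\epsilon^2\le\frac12$. Since $I(3/2)<\infty$, the
standard iteration lemma \cite[Chapter V, Lemma 3.1]{Gi} gives
$I(5/4)\le CM$. A last application of \eqref{cover}, with $\rho=1$,
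$\rho'=5/4$ and $\delta=1/100$, gives
$\int_{B_1}v^{\gamma+1}S_{k-1}\le CM$. \qed

\subsection{Proof of Proposition \ref{P3}}
Replacing $v$ by $r^{\beta_0}v(x+r\,\cdot)$, we may assume that the ball is
$B_1$. Write $\phi(r)=\bar v(0,r)$ and $\kappa=\frac{p-k}{k(p+1)}$. Since
$K\le1$, H\"older's inequality gives
\[
\mu(B_t)\le\Big(\int_{B_t}vS_k\Big)^{\frac p{p+1}}|B_t|^{\frac1{p+1}}.
\]
Thus, by Proposition \ref{P2} with $\gamma=1$,
\begin{equation}\label{mass}
\Big(\frac{\mu(B_t)}{t^a}\Big)^{1/k}
\le C\phi(2t)\big(t^{\beta_0}\phi(2t)\big)^\kappa,\qquad0<t\le\tfrac12 .
\end{equation}

Let $r\le1$, $\lambda\le\frac18$ and $y\in B_{\lambda r}$. By Theorem B,
\[
v(y)\le8^NC_*\phi(r)+C_*W(y,r/4).
\]
For $t\le r/4$, Fubini's theorem shows that the mean of $\mu(B_t(y))$ over
$y\in B_{\lambda r}$ is at most $t^N(\lambda r)^{-N}\mu(B_{r/2})$. By
Jensen's inequality, the mean of $W(y,r/4)$ is then at most
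$C\lambda^{-N/k}(r^{-a}\mu(B_{r/2}))^{1/k}$. Using \eqref{mass} we obtain
\[
\phi(\lambda r)\le\phi(r)
\Big[C_1+C_2\lambda^{-N/k}\big(r^{\beta_0}\phi(r)\big)^\kappa\Big],
\]
where $C_1$ and $C_2$ do not depend on $\lambda$ or $r$.

Fix $b>0$ with $b<\kappa(\beta_0-b)$. Choose $\lambda\le\frac18$ with
$2C_1\le\lambda^{-b}$, and then $\varepsilon_0\le1$ with
$C_2\lambda^{-N/k}\varepsilon_0^\kappa\le C_1$. If
$\phi(1)\le\varepsilon_0$, induction gives
$\phi(\lambda^i)\le\lambda^{-ib}\phi(1)$ for all $i\ge0$. As $\phi$ is
monotone, $\phi(r)\le Cr^{-b}\phi(1)$ for all $r\le1$. By \eqref{mass},
\[
W(0,1/2)\le C\phi(1)\int_0^{1/2}t^{\kappa(\beta_0-b)-b}\,\frac{dt}t
\le C\phi(1),
\]
and Theorem B gives $v(0)\le C\phi(1)$. \qed

\subsection{Estimates on balls and annuli}
Let $\gamma\in(\gamma_-,\gamma_+)$. Suppose that $w$ is a stable solution
of \eqref{K} in $B_1$, with
\begin{equation}\label{KL}
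L^{-1}\le K\le1,\qquad|\nabla K|\le L .
\end{equation}
By Jensen's inequality and Proposition \ref{P2},
\[
\bar w(0,1)^{p+\gamma}\le\bar w(0,1/2)^{p+\gamma}
\le C\int_{B_{1/2}}w^\gamma S_k[w]\le C\bar w(0,1)^{\gamma+k}.
\]
Since $p>k$, we get $\bar w(0,1)\le C$, and hence
\begin{equation}\label{univ}
\int_{B_{1/2}}w^{p+\gamma}\le C(N,k,p,\gamma,L).
\end{equation}

Now let $v$ be a solution of \eqref{eq} which is stable in $B_{|x|/2}(x)$,
$x\ne0$. For a suitable $c=c(k,p,\tau)>0$, the function
\begin{equation}\label{resc}
w(y)=c|x|^\beta v\big(x+\tfrac12|x|y\big)
\end{equation}
is a stable solution of \eqref{K} in $B_1$, and \eqref{KL} holds with
$L=L(\tau)$. Therefore $\bar v(x,|x|/2)\le C|x|^{-\beta}$.

Put $A_\rho=\{\rho\le|x|\le2\rho\}$ and
\[
G_\gamma(\rho)=\int_{A_\rho}
\big(v^\gamma S_k+\rho^{-2}v^{\gamma+1}S_{k-1}\big).
\]
Suppose that $v$ is stable in $A_\rho^*=\{\rho/2<|x|<3\rho\}$. We cover
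$A_\rho$ by a bounded number of balls $B_{|x|/4}(x)$ with $x\in A_\rho$.
Proposition \ref{P2} and \eqref{g0} then give
\begin{equation}\label{G}
G_\gamma(\rho)\le C\rho^{\beta(\gamma_0-\gamma)},\qquad
G_\gamma(\rho)\le C\rho^a\sup_{A^*_\rho}v^{\gamma+k}.
\end{equation}
Finally, let $2r<R$ and let $v$ be stable in $\{r/2<|x|<3R\}$. Taking in
\eqref{Far} a cut-off function which varies only on $A_r\cup A_R$, we get
\begin{equation}\label{glob}
\int_{2r<|x|<R}|x|^\tau v^{p+\gamma}\le CG_\gamma(r)+CG_\gamma(R).
\end{equation}

\section{Proof of Theorem \ref{T1}}

We begin with radial functions. If $v=v(r)$ and $\lambda=-v'/r>0$, then
\[
S_j[v]=\binom{N-1}{j-1}\lambda^{j-1}\Big(-v''+\frac{N-j}j\lambda\Big).
\]
So $v$ is admissible as soon as $S_k[v]\ge0$. Moreover
\begin{equation}\label{radial}
S_k[v]=c_kr^{1-N}\big(r^{N-k}(-v')^k\big)',
\end{equation}
and $x/|x|$ is an eigenvector of $T[v]$ with eigenvalue
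$kc_k\lambda^{k-1}$.

For any solution $v$, the scaling invariance shows that
$Z=\beta v+x\cdot\nabla v$ satisfies
\begin{equation}\label{Z}
-\mbox{div}(T\nabla Z)=p|x|^\tau v^{p-1}Z .
\end{equation}
Hence $v$ is stable in any open set where $Z\ne0$, because there
\[
Q_v(\psi)=\int Z^2\,T\big(\nabla(\psi/Z),\nabla(\psi/Z)\big).
\]

The next lemma belongs essentially to the radial theory of
\cite{Mi,SV1,SV2,WL}. We include a proof, since we need stability under
all perturbations. It uses the Lotka--Volterra form of the radial equation,
as in \cite{SV2}.

\begin{lem}\label{rad}
(i) Let $p>p_{se}$. Then $V_\infty$ is stable in $\R^N\setminus\{0\}$ if
and only if $p\le\tilde p_c$ or $p\ge p_c$.

(ii) If $p\ge p_c$, then \eqref{eq} has a stable radial solution in $\R^N$
with $v(0)=1$.
\end{lem}

{\bf Proof.} (i) Let $\theta=-(k-1)(\beta+2)$. Then
\[
Q_{V_\infty}(\psi)\ge kc_k(\beta C_0)^{k-1}\int|x|^\theta
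\Big(\psi_r^2-\frac{p\beta^2\gamma_0}k\frac{\psi^2}{|x|^2}\Big),
\]
with equality for radial $\psi$. For $N'=N+\theta$ we have
$N'-2=\beta(\gamma_0+1)$ by \eqref{g0}. The best constant in Hardy's
inequality with weight $|x|^\theta$ is $(N'-2)^2/4$. So $V_\infty$ is
stable if and only if $4p\gamma_0\le k(\gamma_0+1)^2$, and (i) follows from
\eqref{crit}.

(ii) Since $\tau>-2k$, the contraction principle gives a local solution of
\[
v(r)=1-\int_0^r\Big(c_k^{-1}s^{k-N}\int_0^st^{N-1+\tau}v^p\,dt\Big)^{1/k}ds .
\]
It is decreasing, and it can be continued as long as it stays positive. Let
\[
X=-\frac{rv'}v,\qquad Y=\frac{r^{k+\tau}v^p}{c_k(-v')^k},\qquad
\xi=\beta-X,\qquad\eta=Y-\beta\gamma_0 .
\]
With a dot denoting $d/d\ln r$, we obtain from \eqref{radial} and
\eqref{g0}
\[
\dot\xi=X(\xi-\eta/k),\qquad\dot\eta=Y(p\xi-\eta).
\]
As $r\to0$ we have $(X,Y)\to(0,N+\tau)$, that is,
$(\xi,\eta)\to(\beta,p\beta)$.

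Let $(0,r_*)$ be the maximal interval on which $v>0$ and $\xi>0$. There
$\omega=\eta/\xi$ satisfies
\[
\dot\omega=Y(p-\omega)+X\omega(\omega/k-1).
\]
Put $\omega_*=k(\gamma_0+1)/2$. Since $\gamma_0\ge\gamma_+$, we have
$\omega_*>p=\lim_{r\to0}\omega$. At a point where $\omega=\omega_*$ we have
$Y>\beta\gamma_0$ and $0<X<\beta$, so
\[
\dot\omega<\beta\gamma_0(p-\omega_*)+\beta\omega_*(\omega_*/k-1)
=\beta\Big(p\gamma_0-\frac{k(\gamma_0+1)^2}4\Big)\le0 .
\]
Thus $\omega<\omega_*$ on $(0,r_*)$, and so
$\dot\xi\ge-\beta\omega_*\xi/k$. Also $r^\beta v$ is increasing on this
interval. Hence neither $\xi$ nor $v$ can vanish at a finite $r_*$. It
follows that $r_*=\infty$ and $Z=\xi v>0$, so $v$ is stable. \qed

\medskip

{\bf Proof of Theorem \ref{T1}.} Let $p<p_c$, and suppose that $v$ is a
stable solution in $\R^N$. By \eqref{crit} we can choose $\gamma$ with
$\max\{1,\gamma_0\}<\gamma<\gamma_+$. Since $v$ is bounded near $0$,
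\eqref{G} and \eqref{glob} give, for $r<1$ and $R>2$,
\[
\int_{2r<|x|<R}|x|^\tau v^{p+\gamma}\le Cr^a+CR^{\beta(\gamma_0-\gamma)} .
\]
The right hand side tends to $0$ as $r\to0$ and $R\to\infty$. This
contradicts $v>0$.

If $p\ge p_c$, the rescalings $\lambda^\beta v(\lambda\,\cdot)$ of the
solution in Lemma \ref{rad}(ii) form the required family. \qed

\section{Pointwise bounds and related results}

\subsection{Bounds near the origin and near infinity}
In \cite{DG} the subcritical part of the interval $(\tilde p_c,p_c)$ is
reached by the Kelvin transformation, which is not available for $k\ge2$.
We use instead that \eqref{glob} also holds for $\gamma_-<\gamma<1$.

\begin{lem}\label{small}
Under the assumptions of Theorem \ref{T3}, $|x|^\beta v(x)\to0$ as
$x\to0$. Under those of Theorem \ref{T4}, the same holds as
$|x|\to\infty$.
\end{lem}

{\bf Proof.} By \eqref{crit} we may take $\gamma=\gamma_0$ in \eqref{G} and
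\eqref{glob}. Thus $|x|^\tau v^{p+\gamma_0}$ is integrable near $0$,
respectively near infinity. By Jensen's inequality and \eqref{g0},
\[
\big(|x|^\beta\bar v(x,|x|/2)\big)^{p+\gamma_0}
\le C\int_{B_{|x|/2}(x)}|y|^\tau v^{p+\gamma_0}\,dy\to0 .
\]
So Proposition \ref{P3} applies to the function \eqref{resc}, and it gives
$|x|^\beta v(x)\le C|x|^\beta\bar v(x,|x|/2)\to0$. \qed

\medskip

The next lemma will replace these pointwise bounds in the subcritical case
of Theorem \ref{T2}.

\begin{lem}\label{grad}
Let $w$ be a stable solution of \eqref{K} in $B_1$, and assume \eqref{KL}.
Then
\[
\int_{B_{1/4}}|\nabla w|^2S_{k-1}[w]\le C(N,k,p,L).
\]
\end{lem}

{\bf Proof.} For $y\in B_{1/4}$, let $r=r(y)$ be the largest number in
$(0,\frac14]$ such that $r^{\beta_0}\bar w(y,r)\le2^{-N}\varepsilon_0$.
Proposition \ref{P3} applies in $B_{r/2}(y')$ for every $y'\in B_{r/2}(y)$.
Hence $w\le Cr^{-\beta_0}$ in $B_{r/2}(y)$. After rescaling, Theorem C
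gives $|\nabla w|\le Cr^{-\beta_0-1}$ in $B_{r/4}(y)$. By Theorem A,
\[
\int_{B_{r/4}(y)}|\nabla w|^2S_{k-1}[w]
\le Cr^{a-(k+1)\beta_0}=Cr^{N-(p+1)\beta_0}.
\]
Now either $r=\frac14$, or
$\bar w(y,r/20)\ge\bar w(y,r)=2^{-N}\varepsilon_0r^{-\beta_0}$. In both
cases
\[
r^{N-(p+1)\beta_0}\le C\int_{B_{r/20}(y)}(1+w^{p+1}).
\]
The lemma follows from Vitali's lemma, applied to the balls
$B_{r(y)/20}(y)\subset B_{1/2}$, and from \eqref{univ} with $\gamma=1$.
\qed

\subsection{Proof of Theorem \ref{T5}}
Here $\beta=\beta_0$.

(i) By translation and scaling it is enough to bound $v(0)$ when
$\Omega=B_1$. Choose $\gamma$ with $\max\{1,\gamma_0\}<\gamma<\gamma_+$. By
\eqref{g0}, $\beta(p+\gamma)>N$. By \eqref{univ},
\[
r^\beta\bar v(0,r)\le Cr^{\beta-\frac N{p+\gamma}},\qquad r\le\tfrac12 .
\]
So Proposition \ref{P3} applies at a radius that depends only on $N,k,p$.

(ii) Let $\{v_j\}$ be the sequence. By \eqref{univ} it is bounded in
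$L^{p+\gamma}_{loc}(\Omega)$ for each $\gamma\in(1,\gamma_+)$. Since the
$v_j$ are superharmonic, a subsequence converges in $L^1_{loc}(\Omega)$,
and its limit $v$ lies in all these spaces. Let $\Sigma$ be the set of
$x\in\Omega$ such that
\[
r^\beta\bar v(x,r)\ge\varepsilon_0\qquad
\mbox{for all }r<{\rm dist}(x,\partial\Omega).
\]
It is relatively closed. If $x\in\Omega\setminus\Sigma$, there is $r>0$
such that $r^\beta\bar v_j(y,r)<\varepsilon_0$ for all $y$ near $x$ and all
large $j$. By Proposition \ref{P3}, the subsequence is uniformly bounded
near $x$.

If $x\in\Sigma$, then for all small $r$,
\[
\int_{B_r(x)}v^{p+\gamma}\ge cr^s,\qquad
s=N-\beta(p+\gamma)=\beta(\gamma_0-\gamma)\in(0,N).
\]
Since $v^{p+\gamma}\in L^1_{loc}(\Omega)$, this implies
$\mathcal H^s(\Sigma)=0$; see \cite[Section 2.4.3]{EG}. Letting
$\gamma\to\gamma_+$ gives the bound on the dimension.

If $p=p_c(n,k,0)$, this bound equals $N-n$. Let $u$ be the solution in
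$\R^n$ given by Lemma \ref{rad}(ii), which is $C^2$ because $\tau=0$. For
$(x',x'')\in\R^n\times\R^{N-n}$ put $v_j(x',x'')=j^\beta u(jx')$. These are
solutions in $\R^N$ with $Z>0$, so they are stable. They blow up at every
point of $\{x'=0\}$. \qed

\section{Precise asymptotics and entire solutions}

In this section $F[v]=S_k[v]^{1/k}$. Sums of admissible functions are
admissible, and by the concavity of $\sigma_k^{1/k}$ (see \cite{Wx}),
\begin{equation}\label{super}
F[v_1+v_2]\ge F[v_1]+F[v_2].
\end{equation}
We also use the following consequence of ellipticity: if $v_1,v_2$ are
admissible and $v_1-v_2$ has an interior local maximum at $x_0$, then
$F[v_1]\ge F[v_2]$ at $x_0$.

We record one more fact. Let $v$ be a solution of \eqref{eq}. Near the
origin if $b\le\beta$, and near infinity if $b\ge\beta$,
\begin{equation}\label{gr}
v\le C|x|^{-b}\quad\mbox{implies}\quad|\nabla v|\le C'|x|^{-b-1}.
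\end{equation}
This is Theorem C applied to $y\mapsto|x|^bv(x+\frac12|x|y)$.

\begin{lem}\label{power}
Let $0<b<a/k$. Under the assumptions of Theorem \ref{T3},
$v\le C|x|^{-b}$ near $0$. Under those of Theorem \ref{T4}, the same holds
near infinity.
\end{lem}

{\bf Proof.} By \eqref{radial},
$S_k[|x|^{-b}]=c_kb^k(a-kb)|x|^{-k(b+2)}$. Also $\beta<a/k$, because
$\gamma_0>0$. Hence, by \eqref{super}, the function
$\Phi=|x|^{-b}+\delta|x|^{-\beta}$ satisfies $F[\Phi]\ge c|x|^{-2}\Phi$,
with $c>0$ independent of $\delta>0$. By Lemma \ref{small},
\[
F[v]=\big(|x|^\beta v\big)^{\frac{p-k}k}|x|^{-2}v<c|x|^{-2}v
\]
in a set $U=\{0<|x|\le r_1\}$, respectively $U=\{|x|\ge r_1\}$. The same
lemma shows that $v/\Phi\to0$ at the origin, respectively at infinity. So
$v/\Phi$ attains its maximum $t$ over $U$. At an interior maximum point we
would have $F[v]\ge tF[\Phi]\ge c|x|^{-2}v$, which is false. Therefore the
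maximum is attained on $\{|x|=r_1\}$, and $t\le r_1^b\max_{|x|=r_1}v$. Now
let $\delta\to0$. \qed

\subsection{Proof of Theorem \ref{T3}}
\

{\it Step 1.} $v$ is bounded near $0$.

In Lemma \ref{power} choose $b$ so small that
$\epsilon=(2k+\tau-bp)/k>0$. Then $F[v]\le C|x|^{\epsilon-2}$ for
$0<|x|\le r_1$. By \eqref{radial},
$S_k[-|x|^\epsilon]=c_k\epsilon^k(a+k\epsilon)|x|^{k(\epsilon-2)}$. Hence
there is $L$ such that, for all $\delta>0$,
\[
\Psi=L(r_1^\epsilon-|x|^\epsilon)+\delta|x|^{-\beta}
\]
satisfies $F[\Psi]>F[v]$. The difference $v-\Psi$ has no interior maximum,
and it tends to $-\infty$ at the origin. So $v-\Psi\le\max_{|x|=r_1}v$, and
we let $\delta\to0$.

{\it Step 2.} $v$ has a limit at $0$.

The function $v$ extends to a superharmonic function in $B_R$, with value
$\ell=\liminf_{x\to0}v(x)\in(0,\infty)$ at $0$. Let $\ell_r=\inf_{B_r}v$.
Then $\bar v(0,r)\le\ell$, and $\ell_r\to\ell$ as $r\to0$. For small
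$x\ne0$ put $r=2|x|$, and apply Theorem B to $v-\ell_r$ in $B_{|x|/2}(x)$.
Since $S_k[v]\le C|x|^\tau$ in this ball,
\[
0\le v(x)-\ell_r\le C(\ell-\ell_r)+C|x|^{(2k+\tau)/k}.
\]
Thus $v(x)\to\ell$ as $x\to0$. \qed

\subsection{Proof of Theorem \ref{T4}}
Let $\Gamma=|x|^{-a/k}$. This function is admissible in
$\R^N\setminus\{0\}$, and $S_k[\Gamma]=0$.

{\it Step 1.} $v\le C\Gamma$ near infinity.

Since $p>p_{se}$, we can choose $b<a/k$ in Lemma \ref{power} so that
$\epsilon=bp-\tau-N>0$. Then $S_k[v]\le C|x|^{-N-\epsilon}$. The function
$\Psi=(1-|x|^{-\epsilon})\Gamma$ satisfies
\[
r^{N-k}(-\Psi')^k=\big(a/k-(a/k+\epsilon)r^{-\epsilon}\big)^k .
\]
Hence, for $|x|\ge r_2$ with $r_2$ large, $\Psi$ is positive and admissible
and $S_k[\Psi]\ge c|x|^{-N-\epsilon}$. For large $L$, the difference
$v-L\Psi$ is negative on $\{|x|=r_2\}$, tends to $0$ at infinity, and has
no interior maximum. So $v\le L\Psi$.

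{\it Step 2.} $v/\Gamma$ has a positive limit.

Let $\ell(r)=\min_{|x|=r}v/\Gamma$. Since $F[\Gamma]=0<F[v]$, comparison
gives $v\ge\ell(r)\Gamma$ for $|x|\ge r$. So $\ell(r)$ is nondecreasing,
and by Step 1 it converges to some $\ell\in(0,\infty)$.

By \eqref{gr}, the functions $v_\rho(x)=\rho^{a/k}v(\rho x)$ are locally
uniformly Lipschitz in $\R^N\setminus\{0\}$ as $\rho\to\infty$. Any
subsequential limit $w$ satisfies $\min_{|x|=r}(w-\ell\Gamma)=0$ for all
$r>0$. Consider the linear operator
$\mathcal Lu=-\mbox{tr}(T[\Gamma]D^2u)$. We have
$\mathcal L\Gamma=kS_k[\Gamma]=0$. This identity shows that the tangential
eigenvalue of $T[\Gamma]$ is $\frac{N-k}{k(N-1)}$ times the radial one, so
$\mathcal L$ is locally uniformly elliptic. By \eqref{super},
\[
\mathcal Lv_\rho=\frac d{dt}\Big|_{t=0}S_k[\Gamma+tv_\rho]\ge0 .
\]
Thus $w-\ell\Gamma$ is a nonnegative viscosity supersolution for
$\mathcal L$ which vanishes at some point. By the strong maximum principle,
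$w\equiv\ell\Gamma$. Hence $v/\Gamma\to\ell$. \qed

\subsection{Proof of Theorem \ref{T2}}
If $p=p_S$, formula \eqref{radial} shows that a multiple of
\[
\big(1+|x|^{2+\tau/k}\big)^{-\frac a{2k+\tau}}
\]
is an entire solution. Since $a/k>\beta$, this solution has $Z<0$ for large
$|x|$, so it is stable outside a compact set.

Conversely, let $p<p_c$, $p\ne p_S$, and suppose that $v$ is an entire
solution which is stable outside a compact set. Put
\[
E(\rho)=G_1(\rho)+\int_{A_\rho}|\nabla v|^2S_{k-1}.
\]

{\it Step 1.} $E(\rho)\to0$ as $\rho\to0$ and as $\rho\to\infty$.

Near the origin $v$ is bounded. So \eqref{gr} with $b=0$ and Theorem A give
$E(\rho)\le C\rho^a$ for small $\rho$.

If $p>p_S$, then Theorem \ref{T4} applies. By \eqref{gr} with $b=a/k$ and
Theorem A, we have $E(\rho)\le C\rho^{-a/k}$ for large $\rho$.

If $p<p_S$, we use \eqref{G} with $\gamma=1$, and Lemma \ref{grad} for the
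functions \eqref{resc}. For large $\rho$ they give
\[
E(\rho)\le C\rho^{a-(k+1)\beta}=C\rho^{\beta(\gamma_0-1)},
\]
and in this case $\gamma_0<1$.

{\it Step 2.} A localized Pohozaev identity (compare \cite{Ts}).

Let $f=|x|^\tau v^p$ and $z=x\cdot\nabla v=Z-\beta v$. From \eqref{T} and
\eqref{Z},
\[
\mbox{div}\big(zT\nabla v-vT\nabla z\big)=(p-k)f\,(\beta v+z).
\]
We multiply by $\zeta\in C^2_c(\R^N\setminus\{0\})$ and integrate. Note
that
\[
\int fz\zeta=-\frac{N+\tau}{p+1}\int fv\zeta
-\frac1{p+1}\int fv\,x\cdot\nabla\zeta ,
\]
and, since $T$ is divergence free,
\[
\int vT(\nabla z,\nabla\zeta)
=-\int z\big[T(\nabla v,\nabla\zeta)+v\,\mbox{tr}(TD^2\zeta)\big].
\]
Using \eqref{g0}, we arrive at
\[
\begin{aligned}
\frac{(2k+\tau)(1-\gamma_0)}{p+1}\int fv\zeta
={}&\frac{p-k}{p+1}\int fv\,x\cdot\nabla\zeta\\
&-\int z\big[2T(\nabla v,\nabla\zeta)+v\,\mbox{tr}(TD^2\zeta)\big].
\end{aligned}
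\]
Choose $\zeta\ge0$ supported in $\{r\le|x|\le2R\}$ and equal to $1$ on
$\{2r\le|x|\le R\}$, with $|x||\nabla\zeta|+|x|^2|D^2\zeta|\le C$. Since
$|T|\le CS_{k-1}$ and $\gamma_0\ne1$, we obtain
\[
\int_{2r<|x|<R}|x|^\tau v^{p+1}\le CE(r)+CE(R).
\]
By Step 1 the right hand side tends to $0$ as $r\to0$ and $R\to\infty$.
This contradicts $v>0$. \qed

\end{document}
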